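\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\state}[1]{\ket{#1}\bra{#1}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\exc}{\operatorname{exc}}

\title{Remote state preparation with mixed entanglement:\\
a tight tradeoff between communication and distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In remote state preparation (RSP) of flat states, Alice knows a rank-$k$ projector $P$ on $\C^d$ and must leave Bob holding $P/k$. Kundu and Lalonde proved that a \emph{pure} shared state which allows this with $o(d)$ bits of communication yields about $\log d$ ebits, and asked what happens for mixed states. We settle the question. If an arbitrary shared state allows RSP with $m\le d$ bits from Alice to Bob, then
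\[
\log\Big(\frac dm\,\log\Big(1+\frac{d}{\max\{k,m\}}\Big)\Big)-O(1)
\]
ebits can be distilled from one copy of it, with an error of the same form as in the pure case. Explicit states match this bound up to an additive constant, and in a wide range of parameters we determine the least asymptotic distillable entanglement up to an additive $o(1)$. The distillation needs messages in both directions: we give states that allow RSP with $2\log(d/k)+O(1)$ bits and have no one-way distillable entanglement, and we refute the conditional min-entropy bound proposed by Kundu and Lalonde. For pure shared states and trace-distance error, we extend their lower bound from $o(d)$ to the optimal $o(kd)$ bits of communication.
\end{abstract}

\section{Introduction}

A shared state that can teleport a $d$-dimensional system can be distilled into $\log d$ ebits, because Alice can teleport half of a maximally entangled state. In remote state preparation (RSP), Alice has a classical description of the state she wants Bob to hold \cite{BDS01,BHL05}. There is now no quantum input to entangle with a reference, and it is not clear that a good resource for RSP must be distillable at all.

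The standard hard instances are the \emph{flat states} $P/k$, where $P$ ranges over the set $G(d,k)$ of rank-$k$ projectors on $\C^d$. Their incompressibility was studied in \cite{JRS03,BN20}, and their remote preparation has recently been used in communication complexity \cite{AKLN26}. We call the task $(d,k)$-RSP. Its \emph{average error} $\eps_a$ is the expected trace distance between $P/k$ and Bob's output given the transcript. Its \emph{relaxed error} $\eps_r\le\eps_a$ is the expected weight of that output outside the range of $P$.

The strongest entanglement lower bound we know of is due to Kundu and Lalonde \cite{KL26}. For a pure shared state $\sigma$ and a message of $m$ bits, they prove
\begin{equation}\label{eq:KL}
H_{\min}^{\delta+\gamma}(A)_\sigma\ge\log d-3\log(1/\gamma)-O(1),\qquad
\delta=F\big(k/d+O(\sqrt{m/d}),\,1-\eps_r\big).
\end{equation}
Here $F$ is a truncated binary fidelity, defined in Section~\ref{sec:prelim}, which is below $1$ exactly when its first argument is below its second. They also show that $\log d$ ebits and $\log(d/k)+O(1)$ bits suffice for constant error.

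The bound \eqref{eq:KL} has two limitations. First, it applies only to pure states. Kundu and Lalonde observe that it extends to the entanglement of formation, which does not certify distillability. They ask whether mixed resources for efficient RSP are distillable, and in particular whether \eqref{eq:KL} holds for $H_{\min}(A|E)$, where $E$ purifies $\sigma$. Second, it is empty once $m$ exceeds a constant multiple of $d$, although a description of $P$ takes about $kd$ bits when $k\le d/2$. We address both limitations.

\subsection{Our results}

Let $f_L(\sigma)$ be the best fidelity with the rank-$L$ maximally entangled state $\Phi_L$ that LOCC can reach from one copy of $\sigma$. Let $E_D(\sigma)$ be the asymptotic distillable entanglement. The tradeoff is described by
\begin{equation}\label{eq:h}
h(\ell)=\frac d\ell\log\big(1+\min\{\ell,d/k\}\big)\qquad(\ell\ge1),
\end{equation}
and by its approximate inverse
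\begin{equation}\label{eq:D}
D=\frac dm\log(1+r),\qquad r=\frac{d}{\max\{k,m\}}\qquad(1\le m\le d).
\end{equation}

\subsubsection{Lower bounds}

Our main theorem covers every shared state. It also allows interaction, and Bob's messages are free.

\begin{theorem}\label{thm:main}
Consider a $(d,k)$-RSP protocol with shared state $\sigma^{AB}$ and relaxed error $\eps_r$, in which Alice sends $m$ bits. Let $\eta\in(0,1)$ and $\delta=F(k/d+\eta,1-\eps_r)$. If $\ell\ge1$ satisfies
\begin{equation}\label{eq:hyp}
m+\log(1/\eta)\le\frac{\eta^2}{8}\,h(\ell),
\end{equation}
then, for every integer $L\ge1$,
\[
f_L(\sigma)\ge1-(1+L/\ell)\,\delta .
\]
In particular, if $1\le m\le d$ and $\gamma\in(0,1)$, one copy of $\sigma$ yields
\[
\log D-3\log(1/\eta)-\log(1/\gamma)-O(1)
\]
ebits with fidelity at least $1-(1+\gamma)\delta$.
\end{theorem}

We have $\delta\le(\sqrt{k/d+\eta}+\sqrt{\eps_r})^2$, and $\delta<1$ whenever $\eps_r<1-k/d-\eta$. Since $D\ge d/m$, the yield is unbounded whenever $m=o(d)$, which answers the distillability question. If $m=O(\log(1+d/k))$, so that the communication is within a constant factor of optimal, then $D=\Omega(d)$ and the yield is the full $\log d-O(1)$.

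For pure states and the average error, we widen the range of \eqref{eq:KL} by a factor of $k$.

\begin{theorem}\label{thm:pure}
There is a universal constant $C_2$ with the following property. Consider a one-way $(d,k)$-RSP protocol with a pure shared state $\ket\sigma^{AB}$, average error $\eps_a$ and $m$ bits of communication. Let $\eta\in(0,1)$, and suppose that $m+1\le\eta^3kd/C_2$ and that $\delta=F(k/d+\eta,1-\eps_a-\eta)<1$. Then the $\lfloor\eta^2d/C_2\rfloor$ largest eigenvalues of $\sigma^A$ sum to at most $\delta$, and
\[
H^\delta_{\min}(A)_\sigma\ge\log d-2\log(1/\eta)-O(1).
\]
\end{theorem}

The threshold $kd$ is optimal. Indeed, $G(d,k)$ has an $\eps$-net of size $(O(1)/\eps)^{2k(d-k)}$ \cite{Sza82}, so $O(kd\log(2/\eps))$ bits suffice without entanglement.

\subsubsection{Upper bounds}

For large $m$, Theorem~\ref{thm:main} promises fewer than the $\log d$ ebits of the pure case. This loss is unavoidable.

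\begin{theorem}\label{thm:upper}
For every $\ell\in[1,d]$ there is a state $\sigma$ such that
\[
f_L(\sigma)\le(1+\ell)/L\ \text{ for all }L,\qquad E_D(\sigma)\le\log(1+\ell),
\]
and such that, for every $\eps\in(0,1)$, it allows one-way $(d,k)$-RSP with $\eps_r\le\eps$ and $\eps_a\le\sqrt\eps$ using any number $m\ge6h(\ell)+\log(1/\eps)+1$ of bits. Moreover, for $\log(d/k)+2\log(1/\eps)+2\le m\le d$, these errors can be reached with $m$ bits and some $\ell\le128D$.
\end{theorem}

Thus, for constant error, the best resource with about $\log\ell$ one-shot distillable ebits needs $\Theta(h(\ell))$ bits. The case $\ell=1$ also shows that Theorem~\ref{thm:pure} cannot extend to mixed states. For small error, our two bounds agree even in the additive constant.

\begin{theorem}\label{thm:sharp}
Fix $\alpha>0$, and let $d\to\infty$ with $\max\{k,m\}\le d^{1-\alpha}$ and $m/\log d\to\infty$. Consider the states that allow $(d,k)$-RSP with $m$ bits from Alice and $\eps_r\le(\log d)^{-4}$. The infimum of $E_D$ over these states is $\log D+o(1)$.
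\end{theorem}

For example, when $k=1$ and $m=\lceil\sqrt d\rceil$, the infimum is $\frac12\log d+\log\log d-1+o(1)$.

If the RSP protocol is one-way, the distillation in Theorem~\ref{thm:main} uses one message from Alice and one reply from Bob. Neither can be dropped.

\begin{theorem}\label{thm:oneway}
For every integer $n\ge2$ there is a state $\sigma$ with the following properties.
\begin{enumerate}
\item For every $\eps\in(0,1)$, it allows one-way $(d,k)$-RSP with $\eps_r\le\eps$ and $\eps_a\le\sqrt\eps$, using at most $n\log(d/k)+\log(n/\eps)+3$ bits.
\item One-way LOCC in either direction, applied to any number of copies, reaches fidelity at most $1/n+1/L$ with $\Phi_L$. So both one-way distillable entanglements vanish.
\item For every $\xi<1-2/n$, we have $H^\xi_{\min}(A|E)_\sigma\le\log n-2\log(\sqrt{1-2/n}-\sqrt\xi)$.
\end{enumerate}
\end{theorem}

The last bound does not depend on $d$. So the proposed extension of \eqref{eq:KL} to $H_{\min}(A|E)$ fails for every fixed smoothing parameter below $1$, already with $O(\log d)$ bits. Table~\ref{tab} compares the results.

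\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Shared state & Error & Bits from Alice & Distillable ebits guaranteed & Reference\\
\hline
pure & relaxed & $o(d)$ & $\log d-O(1)$ & \cite{KL26}\\
pure & average & $o(kd)$ & $\log d-O(1)$ & Theorem~\ref{thm:pure}\\
arbitrary & relaxed & $m\le d$ & $\log D-O(1)$, tight & Theorems~\ref{thm:main}, \ref{thm:upper}\\
\hline
\end{tabular}
\caption{Entanglement lower bounds for $(d,k)$-RSP, for constant error bounded below $1-k/d$.}
\label{tab}
\end{table}

\subsubsection{Applications}

Flat states cannot be visibly compressed by more than a constant number of qubits \cite{BN20,KL26}, and by \eqref{eq:KL} this survives a classical side channel of $o(d)$ bits. In Section~\ref{sec:app} we show that it survives a side channel of $o(kd)$ bits.

\subsection{Our techniques}

\subsubsection{Lower bounds}

As in \cite{KL26}, we average the protocol over Alice's input. Their proof continues with majorization of Schmidt spectra and a net over a low-dimensional subspace. For a mixed state, neither tool is available, because the purifying system has unbounded dimension.

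We instead bound the entropy of \emph{Bob's output} conditioned on everything that Alice does not hold. By duality, this amounts to controlling operators $0\preceq X\preceq I$ whose partial trace over the output is at most $\ell I$. For such $X$ we prove an exponential moment bound that does not involve the dimension of the side information. After replacing $P$ by a Wishart matrix, each Wick pairing is bounded by $\ell$ raised to the number of excedances of a permutation. Pairing estimates of this kind go back to Haagerup and Thorbj{\o}rnsen \cite{HT99} and Buchholz \cite{Buc01}. We sum them exactly with the Eulerian generating function. This produces the logarithmic factor in $h$, which is lost if every pairing is bounded by the worst one, and it gives the sharp constant in Theorem~\ref{thm:sharp}.

For pure states, we use that a state close to $P/k$ hardly notices the removal of a small fraction of the range of $P$. This turns concentration in Frobenius norm into an operator-norm estimate and gains the factor $k$.

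\subsubsection{Upper bounds}

An unknown state cannot be cloned, but Alice can prepare a known one for $n$ receivers at about $n$ times the cost. We let her share a maximally entangled state with the symmetric subspace of $n$ receivers, only one of whom is Bob. Such states are familiar from optimal cloning and telecloning \cite{Wer98,MJPV99}. Bob's share has at most $\log(1+d/n)$ distillable ebits.

\subsection{Open problems}

A maximally entangled state of rank $D\ll d$ has the same distillable entanglement as our examples, up to a constant, but by \eqref{eq:KL} it is useless for RSP with $o(d)$ bits. It would be interesting to find a computable quantity that characterizes the RSP cost of each individual mixed state. We also do not know the optimal additive constant when $m=O(\log d)$, or whether Theorem~\ref{thm:pure} holds when Bob can send free messages.

\section{Preliminaries}\label{sec:prelim}

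All systems are finite-dimensional, $\log$ is in base $2$, and inverses are taken on the support. We omit tensor factors of the identity when no confusion can arise. A random $P\in G(d,k)$ is Haar distributed. We write $\|\cdot\|_\infty$ for the operator norm, $\|\cdot\|_2$ for the Frobenius norm, $\|\cdot\|_\tr=\frac12\|\cdot\|_1$, and $\F(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1^2$.

\subsection{Quantum information background}

The min-entropy $H_{\min}(B|R)_\rho$ is the maximum of $-\log\Tr S$ over $S\succeq0$ with $\rho^{BR}\preceq I^B\otimes S^R$. It is at most the von Neumann entropy $H(B|R)_\rho$. As in \cite{KL26}, $H^\xi_{\min}$ is its supremum over states within trace distance $\xi$.

\begin{fact}\label{fact:qi}
\begin{enumerate}
\item \cite{MDS13} If the support of the state $\rho$ lies in that of the state $\tau$, then $\F(\rho,\tau)\ge1/\Tr[(\tau^{-1/4}\rho\tau^{-1/4})^2]$. This is monotonicity of the sandwiched R\'enyi divergence between orders $1/2$ and $2$.
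\item \cite{DW05} For a pure state $\ket\omega^{ABR}$, we have $E_D(\omega^{AB})\ge H(B|R)_\omega$.
\item \cite{Win16} If $\|\rho-\rho'\|_\tr\le\xi\le1$, then $|H(B|R)_\rho-H(B|R)_{\rho'}|\le2\xi\log\dim B+(1+\xi)h_2(\frac{\xi}{1+\xi})$, where $h_2$ is the binary entropy.
\end{enumerate}
\end{fact}

For $\beta\ge0$ and $t\le1$, the truncated fidelity of \cite{KL26} is $F(\beta,t)=1$ if $\beta\ge t$, and otherwise
\[
F(\beta,t)=\big(\sqrt{\beta t}+\sqrt{(1-\beta)(1-t)}\big)^2=\cos^2\big(\arcsin\sqrt t-\arcsin\sqrt\beta\big).
\]
It is nondecreasing in $\beta$ and nonincreasing in $t$. For $\eps\in[0,1]$ it satisfies
\begin{equation}\label{eq:Fbounds}
\min\{\beta,1\}\le F(\beta,1-\eps)\le(\sqrt\beta+\sqrt\eps)^2 .
\end{equation}
The next lemma takes the place of the semidefinite program analyzed in \cite{KL26}.

\begin{lemma}\label{lem:angle}
Let $\Pi$ be a projector on a Hilbert space, $u$ a unit vector, and $v$ a vector with $\langle u,v\rangle=x>0$. If $\|v\|^2\le x$, $\|\Pi v\|^2\le\beta x$ and $\|\Pi u\|^2\ge t$, then $x\le F(\beta,t)$.
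\end{lemma}
\begin{proof}
Put $\beta'=\|\Pi v\|^2/x\le\min\{\beta,1\}$ and $t'=\|\Pi u\|^2$. Cauchy--Schwarz on the ranges of $\Pi$ and $I-\Pi$ gives
$x\le\sqrt{t'\beta'x}+\sqrt{(1-t')(1-\beta')x}$.
Hence $x\le F(\beta',t')\le F(\beta,t)$.
\end{proof}

\subsection{Concentration and elementary estimates}

\begin{fact}[\cite{Mec19}, Theorem 5.17, applied through $U\mapsto UP_0U^\dagger$]\label{fact:conc}
There is a universal $C_0$ such that every $f:G(d,k)\to\mathbb R$ that is $1$-Lipschitz in Frobenius norm satisfies $\Pr[|f(P)-\E f|\ge s]\le2\exp(-ds^2/C_0)$ for all $s\ge0$.
\end{fact}

\begin{fact}[\cite{Ver18}, Sections 4.2 and 4.4]\label{fact:net}
The unit sphere of $\C^\ell$ has a subset $\mathcal N$ of size at most $9^{2\ell}$ such that $\|H\|_\infty\le2\max_{v\in\mathcal N}|\bra vH\ket v|$ for every Hermitian $H$.
\end{fact}

\begin{lemma}\label{lem:invert}
Let $1\le m\le d$. If $0<b\le1$ and $bD\ge1$, then $h(bD)\ge m/(b\log(2/b))$. Also, $h(128D)\le9m/128$.
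\end{lemma}
\begin{proof}
With $\mu=\min\{bD,d/k\}$, we have $h(bD)=\frac mb\cdot\frac{\log(1+\mu)}{\log(1+r)}$. Note that $r\ge1$, and that both $D$ and $d/k$ are at least $r$.

In the first case $\mu\ge\max\{1,br\}$, so
$\log(1+r)\le\log(1/b)+\log(1+\mu)\le\log(2/b)\log(1+\mu)$.

Now let $b=128$. If $k\ge m$ then $d/k=r$, and otherwise $D=r\log(1+r)$. In both cases $1+\mu\le128(1+r)^2$, so $\log(1+\mu)\le9\log(1+r)$.
\end{proof}

\subsection{Entanglement distillation}

We need a one-shot hashing bound with good dependence on the error. Its ingredients are standard: a splitting in the style of Datta and Renner \cite{DR09}, and decoupling by a random measurement \cite{HOW07,DBWR14}. See \cite{RT26} for related sharp analyses of smoothing.

\begin{lemma}\label{lem:distill}
Let $\ket\omega^{ABR}$ be a pure state with $\omega^{BR}\preceq I^B\otimes S^R+\Delta^{BR}$, where $S,\Delta\succeq0$.
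\begin{enumerate}
\item We can write $\ket\omega=\ket u+\ket{u'}$ with $\Tr_A\state u\preceq I\otimes S$ and $\|u'\|^2\le\Tr\Delta$.
\item For each $L$, an LOCC protocol with a single message from $B$ to $A$ turns $\omega^{AB}$ into a state whose fidelity with $\Phi_L$ is at least $1-(\sqrt{\Tr\Delta}+\sqrt{L\Tr S})^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Z=I\otimes S+\Delta$, $\ket u=(I\otimes S)Z^{-1}\ket\omega$ and $\ket{u'}=\Delta Z^{-1}\ket\omega$. For $0\preceq N\preceq Z$ we have $NZ^{-1}\omega^{BR}Z^{-1}N\preceq NZ^{-1}N\preceq N$. Taking $N=I\otimes S$ and $N=\Delta$ proves item 1.

In the rest of this proof, $d$ denotes $\dim B$. Taking traces gives $1\le d\Tr S+\Tr\Delta$, so item 2 is trivial if $L\ge d$. It is also trivial if $u=0$. Otherwise, let $\rho^{BR}$ be the marginal of $\ket u/\|u\|$, so that $\rho\preceq I\otimes S'$ with $S'=S/\|u\|^2$. We design a protocol for this normalized vector.

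Fix a coisometry $J:\C^d\to\C^L$. Let $U$ follow a finitely supported distribution with the Haar first and second moments, which exists by Carath\'eodory's theorem. Bob applies the instrument with Kraus operators $K_U=\sqrt{d/L}\,JU$, weighted by this distribution, and announces $U$. Put
\[
\rho_U=K_U\rho K_U^\dagger,\qquad\tau=(I_L/L)\otimes\rho^R,\qquad\tilde\rho=(\rho^R)^{-1/4}\rho\,(\rho^R)^{-1/4}.
\]
By Uhlmann's theorem, Alice can apply an isometry depending on $U$ so that the overall fidelity with $\Phi_L$ is at least $\E\|\sqrt{\rho_U}\sqrt\tau\|_1^2\ge(\E\|\sqrt{\rho_U}\sqrt\tau\|_1)^2$. Apply Fact~\ref{fact:qi}(1) to the block-diagonal states $\E[\state U\otimes\rho_U]$ and $\E[\state U\otimes\tau]$. It shows that this fidelity is at least $1/Q$, where
\[
Q=\frac{d^2}{L}\,\E\Tr[\Pi_U\tilde\rho\,\Pi_U\tilde\rho],\qquad\Pi_U=U^\dagger J^\dagger JU .
\]
For an operator $N$ on $\C^d$, we have $\E[\Pi_UN\Pi_U]=\alpha_1N+\alpha_2\Tr(N)I$, with
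\[
\alpha_1=\frac{L(Ld-1)}{d(d^2-1)}\le\frac{L^2}{d^2},\qquad\alpha_2=\frac{L(d-L)}{d(d^2-1)}\le\frac L{d^2}.
\]
Since $\Tr_B\tilde\rho=(\rho^R)^{1/2}$, it follows that $Q\le L\Tr\tilde\rho^2+1$. Moreover,
\[
\Tr\tilde\rho^2\le\Tr\big[(I\otimes S')(\rho^R)^{-1/2}\rho\,(\rho^R)^{-1/2}\big]\le\Tr S'.
\]
So the protocol has infidelity at most $L\Tr S'$ on $\ket u/\|u\|$.

Let $0\preceq\Lambda\preceq I$ be the image of $I-\Phi_L$ under the adjoint of the protocol. We have shown that $\|\Lambda^{1/2}u\|^2\le L\Tr S$. Therefore $\|\Lambda^{1/2}\omega\|\le\|\Lambda^{1/2}u\|+\|u'\|\le\sqrt{L\Tr S}+\sqrt{\Tr\Delta}$.
\end{proof}

\subsection{Remote state preparation}

Alice and Bob share $\sigma^{AB}$, with purification $\ket\sigma^{ABE}$, and Alice is given $P$. The protocol has finitely many rounds. In round $j$, Bob applies an instrument and sends its outcome $b_j$, taken from any finite set. Alice then applies an instrument and sends its outcome $c_j\in\{0,1\}^{m_j}$. Both may use the transcript so far, and Alice's instruments depend measurably on $P$. We set $m=\sum_jm_j$. At the end, Bob applies an isometry into $B_1B_2$, depending on the transcript, and outputs $B_2=\C^d$. The parties may keep all ancillas, so we assume one Kraus operator per outcome.

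A protocol is \emph{one-way} if it has a single round in which Bob does nothing before Alice's message. For pure $\sigma$, this is the model of \cite{KL26}. If $\chi_{P,t}$ is the output given input $P$ and transcript $t$, then
\[
\eps_a=\E_{P,t}\|\chi_{P,t}-P/k\|_\tr,\qquad\eps_r=\E_{P,t}\Tr[(I-P)\chi_{P,t}].
\]

\section{Protocols that use little distillable entanglement}

Let $\mathcal S$ be the symmetric subspace of $(\C^d)^{\otimes n}$, of dimension $d_n=\binom{d+n-1}{n}$. Let $\ket\Phi$ be maximally entangled between $A\cong\C^{d_n}$ and $\mathcal S$. Define $\sigma_n^{AB}$ by giving Bob the first of the $n$ tensor factors and discarding the rest. Put
\[
q_n=\binom{k+n-1}{n}\Big/\binom{d+n-1}{n}=\prod_{j=0}^{n-1}\frac{k+j}{d+j}.
\]
Each factor is at least $k/d$, and $1/q_n\le d_n\le(e(d+n)/n)^n$. Hence
\begin{equation}\label{eq:q}
\log(1/q_n)\le n\log\min\{d/k,\ e(1+d/n)\}.
\end{equation}

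\subsection{The protocol}

We combine the random rotations of \cite{BHL05,KL26} with a square-root measurement.

\begin{lemma}\label{lem:protocol}
Let $\eps\in(0,1)$. For every integer $m\ge\log(1/q_n)+\log(1/\eps)+1$, the state $\sigma_n$ allows one-way $(d,k)$-RSP with $m$ bits, $\eps_r\le\eps$ and $\eps_a\le\sqrt\eps$.
\end{lemma}
\begin{proof}
Write $q=q_n$ and $N=2^m-1\ge1/(q\eps)$. Given unitaries $U_1,\dots,U_N$ on $\C^d$, let $Q_i$ be the restriction of $(U_iPU_i^\dagger)^{\otimes n}$ to $\mathcal S$. It is a projector of rank $qd_n$. Set
\[
\Sigma=\frac1{qN}\sum_iQ_i,\qquad K_i=\frac{1}{\sqrt{qN}}\,\Sigma^{-1/2}Q_i .
\]
The sum $\sum_iK_iK_i^\dagger$ is the projector onto the support of $\Sigma$. So Alice can measure with the Kraus operators $K_i^T$, together with one failure outcome. On receiving $i$, Bob applies $U_i^\dagger$.

Outcome $i$ leaves the unnormalized vector $(I\otimes K_i)\ket\Phi$. Compare it with the unit vector $\ket{\theta_i}=q^{-1/2}(I\otimes Q_i)\ket\Phi$. Bob's marginal of $\theta_i$ is supported on the range of $U_iPU_i^\dagger$ and is invariant under the unitaries of that range. It therefore equals $U_iPU_i^\dagger/k$. So the expected fidelity of his output with $P/k$ is at least
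\[
\sum_i|\bra{\theta_i}I\otimes K_i\ket\Phi|^2
\ge\frac1N\Big(\sum_i\frac{\Tr[Q_i\Sigma^{-1/2}]}{q\sqrt N\,d_n}\Big)^2
=\Big(\frac{\Tr\Sigma^{1/2}}{d_n}\Big)^2
\ge1-\frac{\Tr(\Sigma-I)^2}{d_n}.
\]
The last step uses $\Tr\Sigma=d_n$ and the inequality $\sqrt s\ge1+\frac12(s-1)-\frac12(s-1)^2$ for $s\ge0$.

Choose the $U_i$ independently from the Haar measure. Schur's lemma gives $\E Q_i=qI$, so $\E\Tr(\Sigma-I)^2/d_n=(1-q)/(qN)\le\eps$. Some fixed choice of the $U_i$ thus has fidelity at least $1-\eps$ on average over $P$. The error bounds follow from $\F(\chi,P/k)\le\Tr[P\chi]$, and from the Fuchs--van de Graaf and Jensen inequalities.
\end{proof}

\subsection{Bounding the distillable entanglement}

\begin{lemma}\label{lem:sep}
We have $f_L(\sigma_n)\le(1+d/n)/L$ for all $L$, and $E_D(\sigma_n)\le\log(1+d/n)$.
\end{lemma}
\begin{proof}
Consider the measure-and-prepare channel $\mathcal M(Z)=d_n\,\E_\psi\big[\Tr(Z\psi^{\otimes n})\,\psi\big]$ on $\mathcal S$, where $\psi$ is a Haar-random pure state. The projector onto the symmetric subspace of $n+1$ factors is $d_{n+1}\E\psi^{\otimes(n+1)}$. It also equals $\frac1{n+1}(I+\sum_{j\le n}\mathrm{SWAP}_{j,n+1})$ times the projector onto $\mathcal S\otimes\C^d$. This gives the known identity \cite{Chi11}
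\[
\mathcal M(Z)=\frac{n\Tr_{2,\dots,n}Z+\Tr(Z)\,I}{d+n}.
\]
Hence the separable state $\varsigma=(\mathrm{id}\otimes\mathcal M)(\Phi)$ satisfies $\sigma_n\preceq(1+d/n)\varsigma$. LOCC preserves separability, and a separable state has fidelity at most $1/L$ with $\Phi_L$. So $f_L(\sigma_n^{\otimes j})\le(1+d/n)^j/L$ for every $j$, which gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\sigma=\sigma_n$ with $n=\lceil d/\ell\rceil\le2d/\ell$. Then $d/n\le\ell$, and \eqref{eq:q} gives
\[
\log(1/q_n)\le\frac{2d}{\ell}\log\min\{d/k,\ e(1+\ell)\}\le6h(\ell).
\]
Lemmas~\ref{lem:protocol} and \ref{lem:sep} prove the first statement. For the second, if $128D\le d$, take $\ell=128D$. Then $6h(\ell)\le m/2$ by Lemma~\ref{lem:invert}, and $\log(1/\eps)+1\le m/2$. Otherwise take $\ell=d$, so that $n=1$, and apply Lemma~\ref{lem:protocol} with $q_1=k/d$.
\end{proof}

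\subsection{Ruling out one-way distillation}

\begin{proof}[Proof of Theorem~\ref{thm:oneway}]
Take $n$ independent copies of $\ket\Phi$, indexed by $j\in\mathbb Z_n$. Call Alice's side of the $j$-th copy $A_j$, and call its other factors $B_{j,1},\dots,B_{j,n}$. Draw $i\in\mathbb Z_n$ uniformly. In the state $\sigma$, Alice holds $(i,A_i)$ and Bob holds $(B_{j,1})_{j\in\mathbb Z_n}$. For item 1, Alice sends $i$ and runs Lemma~\ref{lem:protocol} on the $i$-th copy.

Item 2 is the usual extendibility argument \cite{KDWW19}. The $n$ disjoint systems $(B_{j,s})_{j}$, for $s=1,\dots,n$, each have joint state $\sigma$ with Alice. Likewise, the $n$ disjoint systems $(i+s,A_{i+s})$ each have joint state $\sigma$ with Bob. Tensor powers inherit both properties.

Given a one-way protocol with fidelity $f$, broadcast its message to all $n$ versions of the receiver and let each of them decode. Let $\Pi_s$ project onto $\Phi_L$ between the sender and the $s$-th receiver. Then $nf\le\|\sum_s\Pi_s\|_\infty$. This norm equals that of the block matrix $(\Pi_s\Pi_{s'})_{s,s'}$, whose off-diagonal blocks have norm $1/L$. So $nf\le1+(n-1)/L$.

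For item 3, suppose that $\|\sigma^{AE}-\rho\|_\tr\le\xi$ and $\rho\preceq I\otimes S$. Then $\sigma^{AE}\preceq I\otimes S+\Delta$, where $\Delta$ is the positive part of $\sigma^{AE}-\rho$ and $\Tr\Delta\le\xi$. Apply Lemma~\ref{lem:distill} with the parties exchanged and $L=n$. Together with item 2, it gives $1-2/n\le(\sqrt\xi+\sqrt{n\Tr S})^2$, which rearranges to the claim.
\end{proof}

\section{Resource lower bounds}

\subsection{The proof strategy}

Fix an RSP protocol. Let $R=B_1ET$, where $T$ is a classical register holding the transcript. Let $\omega_P$ be the final state of $B_2R$ on input $P$, and put $\omega=\E_P\,\omega_P$. By definition, $\E_P\Tr[P^{B_2}\omega_P]=1-\eps_r$.

We use only two further properties of the protocol. The first is the domination argument familiar from bounds on entanglement-assisted communication (compare \cite{NS06}). The second is a version of the superposition argument of \cite{KL26} that needs no discretization.

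\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item There is an operator $\Omega\succeq0$ with $\Tr\Omega=2^m$ and $\omega_P\preceq\Omega$ for all $P$.
\item The state $\omega$ has a purification $\ket\omega^{\hat AB_2R}$ whose marginal on $\hat AB_2$ can be obtained from $\sigma$ by LOCC, with Alice holding $\hat A$ and Bob holding $B_2$. The messages have the same lengths and order as in the RSP protocol.
\end{enumerate}
\end{lemma}
\begin{proof}
For a transcript $t$, let $K_{P,t}$ be the product of Alice's Kraus operators. Let $V_t:B\to B_1B_2$ be the product of Bob's, including his final isometry. With $M_{P,t}=K_{P,t}^\dagger K_{P,t}\preceq I$, we have
\[
\omega_P=\sum_t\state t\otimes V_t\Tr_A\big[M_{P,t}\,\sigma^{ABE}\big]V_t^\dagger
\ \preceq\ \sum_t\state t\otimes V_t\,\sigma^{BE}V_t^\dagger=:\Omega .
\]
For each fixed sequence of Alice's messages, the sum of $V_t^\dagger V_t$ over Bob's messages is $I$. There are $2^m$ such sequences, so $\Tr\Omega=2^m$.

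For a prefix $s$ of the transcript consisting of complete rounds, put $M_s=\E_P[K_{P,s}^\dagger K_{P,s}]$, with $M_\emptyset=I$. Completeness of Alice's instruments gives $\sum_cM_{sbc}=M_s$ for every next message $b$ of Bob. Let Bob act as before. After seeing $s$ and $b$, let Alice apply the Kraus operators $\{M_{sbc}^{1/2}M_s^{-1/2}\}_c$. These form an instrument on the support of $M_s$, and by induction her accumulated operator after $s$ is $M_s^{1/2}$, so her state lies in that support.

With a copy of the transcript included in $\hat A$, this protocol produces the $\hat AB_2$ marginal of
\[
\ket\omega=\sum_t\ket t\ket t^T\,(M_t^{1/2}\otimes V_t)\ket\sigma^{ABE}.
\]
The $B_2R$ marginal of this vector is $\E_P\,\omega_P$, by linearity in $M_{P,t}$.
\end{proof}

Call an operator $X$ on $\C^d\otimes R$ an \emph{$\ell$-test} if $0\preceq X\preceq I$ and $\Tr_{\C^d}X\preceq\ell I^R$. Semidefinite programming duality gives
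\begin{equation}\label{eq:dual}
\max_{X\ \ell\text{-test}}\Tr[X\omega]=\min\big\{\Tr\Delta+\ell\Tr S:\ S,\Delta\succeq0,\ \omega\preceq I\otimes S+\Delta\big\}.
\end{equation}
Both programs are strictly feasible, so both optima are attained. In view of Lemma~\ref{lem:distill}, it remains to show that no $\ell$-test accepts $\omega$ too often. This is the content of the following theorem, which we prove in Section~\ref{sec:finish}.

\begin{theorem}\label{thm:test}
Let $\omega_P$ be states on $\C^d\otimes R$, depending measurably on $P$, with $\omega_P\preceq\Omega$, $\Tr\Omega\le2^m$ and $\E_P\Tr[P\omega_P]=1-\eps$. Let $\ell\ge1$, let $X$ be an $\ell$-test, and suppose that $x=\E_P\Tr[X\omega_P]>0$. Then, for every $y\in(0,\ell)$, we have $x\le F(\beta,1-\eps)$, where
\begin{equation}\label{eq:beta}
\beta=\frac{\ell\,(m+\log(1/x))}{d\log(1+y)}+\frac kd\cdot\frac{y}{(1-y/\ell)\ln(1+y)} .
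\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that every $\ell$-test has $x=\Tr[X\omega]\le\delta$. If $x\le\eta$, this follows from \eqref{eq:Fbounds}. Otherwise, put $\mu=\min\{\ell,d/k\}$ and $y=\eta\mu/4$.

By concavity, $\log(1+y)\ge\frac\eta4\log(1+\mu)$. So by \eqref{eq:hyp}, the first term of \eqref{eq:beta} is at most
\[
\frac{4(m+\log(1/\eta))}{\eta\,h(\ell)}\le\frac\eta2 .
\]
For the second term, use $y/\ln(1+y)\le1+y/2$, $y/\ell\le\eta/4$ and $ky/d\le\eta/4$. It is at most
\[
\frac{k/d+\eta/8}{1-\eta/4}\le\frac kd+\frac\eta2 .
\]
Thus $\beta\le k/d+\eta$, and Theorem~\ref{thm:test} proves the claim.

By \eqref{eq:dual}, we have $\omega\preceq I\otimes S+\Delta$ with $\Tr\Delta+\ell\Tr S\le\delta$. Run the protocol of Lemma~\ref{lem:reduce}(2), followed by that of Lemma~\ref{lem:distill}. By Cauchy--Schwarz, the infidelity is at most
\[
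\big(\sqrt{\Tr\Delta}+\sqrt{L\Tr S}\big)^2\le(1+L/\ell)(\Tr\Delta+\ell\Tr S)\le(1+L/\ell)\,\delta .
\]

For the last statement, let $b=\eta^3/C_1$ and $\ell=bD$. Here $C_1\ge1$ is a universal constant large enough that $8\eta\log(2/\eta)\log(2C_1/\eta^3)\le C_1$ for all $\eta\in(0,1)$. If $\gamma\ell<1$, there is nothing to prove. Otherwise Lemma~\ref{lem:invert} gives
\[
m+\log(1/\eta)\le m\log(2/\eta)\le\frac{\eta^2m}{8b\log(2/b)}\le\frac{\eta^2}8h(\ell),
\]
and we take $L=\lfloor\gamma\ell\rfloor$.
\end{proof}

\subsection{The key moment inequality}

Let $\Gamma$ be a $d\times k$ matrix of independent standard complex Gaussians, normalized so that $\E|\Gamma_{ia}|^2=1$.

\begin{lemma}\label{lem:moment}
Let $\ell\ge1$, let $X$ be an $\ell$-test, and put $W=X^{1/2}(\Gamma\Gamma^\dagger\otimes I^R)X^{1/2}$. For $y\in(0,\ell)$ and $\lambda=\ln(1+y)/\ell$,
\[
\big\|\E\,e^{\lambda W}\big\|_\infty\le(1-y/\ell)^{-k}.
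\]
\end{lemma}
\begin{proof}
Define $Y_i=(\bra i\otimes I^R)X^{1/2}$ for $i=1,\dots,d$. Then
\begin{equation}\label{eq:rowcol}
\sum_iY_i^\dagger Y_i=X\preceq I,\qquad\sum_iY_iY_i^\dagger=\Tr_{\C^d}X\preceq\ell I,
\end{equation}
and $W=\sum_{i,j,a}\Gamma_{ia}\overline{\Gamma_{ja}}\,Y_i^\dagger Y_j$.

\emph{Step 1: expanding the moments.} Wick's formula states that
\[
\E\prod_{s=1}^p\Gamma_{i_sa_s}\overline{\Gamma_{j_sa_s}}=\sum_{\pi\in S_p}\prod_{s=1}^p\mathbf 1[j_s=i_{\pi(s)}]\,\mathbf 1[a_s=a_{\pi(s)}].
\]
Summing over the $a_s$ gives a factor $k$ for each cycle of $\pi$. So
\[
\E W^p=\sum_{\pi\in S_p}k^{\cyc(\pi)}Z_\pi,\qquad
Z_\pi=\sum_{i_1,\dots,i_p}Y_{i_1}^\dagger Y_{i_{\pi(1)}}Y_{i_2}^\dagger Y_{i_{\pi(2)}}\cdots Y_{i_p}^\dagger Y_{i_{\pi(p)}},
\]
where $\cyc(\pi)$ is the number of cycles.

\emph{Step 2: bounding one pairing.} Let $\exc(\pi)=|\{s:\pi(s)>s\}|$. We show that $\|Z_\pi\|_\infty\le\ell^{\exc(\pi)}$, following the idea of \cite{HT99,Buc01}.

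The index $i_{\pi(s)}$ occurs twice in $Z_\pi$: on a $Y$ in position $2s$, and on a $Y^\dagger$ in position $2\pi(s)-1$. Give this index its own auxiliary register $\C^d$. Replace its right occurrence by an operator that creates the register, and its left occurrence by one that removes it. The pair of operators, written left then right, is
\[
\begin{cases}
\sum_iY_i^\dagger\otimes\bra i\quad\text{and}\quad\sum_iY_i\otimes\ket i&\text{if }\pi(s)\le s,\\[3pt]
\sum_iY_i\otimes\bra i\quad\text{and}\quad\sum_iY_i^\dagger\otimes\ket i&\text{if }\pi(s)>s.
\end{cases}
\]
Each operator acts as the identity on the other auxiliary registers present. The product of these $2p$ operators is $Z_\pi$, because contracting each register forces its two indices to agree. By \eqref{eq:rowcol}, both operators have norm at most $1$ in the first case and at most $\sqrt\ell$ in the second. This proves the bound.

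\emph{Step 3: summing.} Put
\[
z(\lambda)=\sum_{j\ge1}\frac{(\ell-1)^{j-1}\lambda^j}{j!},
\]
which is $(e^{(\ell-1)\lambda}-1)/(\ell-1)$ when $\ell>1$. The classical generating function of the Eulerian polynomials \cite{FS70} is
\[
\sum_{p\ge0}\frac{\lambda^p}{p!}\sum_{\pi\in S_p}\ell^{\exc(\pi)}=\frac1{1-z(\lambda)} .
\]
The statistic $\exc$ is additive over cycles and is unchanged by order-preserving relabelling. So by the exponential formula, giving each cycle weight $k$ raises this series to the power $k$. All coefficients are nonnegative, so the resulting identity of formal series holds numerically whenever $z(\lambda)<1$.

For our choice of $\lambda$, we have $z(\lambda)\le(e^{\ell\lambda}-1)/\ell=y/\ell<1$. Since $W\succeq0$, we may take expectations term by term, and
\[
\|\E e^{\lambda W}\|_\infty\le\sum_{p\ge0}\frac{\lambda^p}{p!}\sum_{\pi\in S_p}k^{\cyc(\pi)}\ell^{\exc(\pi)}=(1-z(\lambda))^{-k}\le(1-y/\ell)^{-k}.\qedhere
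\]
\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $P$ be the projector onto the range of $\Gamma$, which is Haar distributed on $G(d,k)$. The conditional expectation $\E[\Gamma\Gamma^\dagger\mid P]$ is supported on the range of $P$ and is invariant under the unitaries of that range. By unitary invariance its trace does not depend on $P$, so that trace is $dk$. Hence
\begin{equation}\label{eq:cond}
\E[\Gamma\Gamma^\dagger\mid P]=dP .
\end{equation}

Put $\zeta_P=X^{1/2}\omega_PX^{1/2}/x$. Then $\E\Tr\zeta_P=1$, and $\zeta_P\preceq X^{1/2}\Omega X^{1/2}/x$. The last operator does not depend on $\Gamma$ and has trace at most $2^m/x$.

Take $W$ and $\lambda$ as in Lemma~\ref{lem:moment}. Weighting each eigenvalue of $W$ by the trace of $\zeta_P$ against its eigenprojector, and averaging over $\Gamma$, defines a probability distribution on the reals. Jensen's inequality for this distribution gives
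\[
\exp\big(\lambda\,\E\Tr[\zeta_PW]\big)\le\E\Tr[\zeta_Pe^{\lambda W}]\le\frac{2^m}x\,\|\E e^{\lambda W}\|_\infty\le\frac{2^m}{x}\,(1-y/\ell)^{-k}.
\]
Take logarithms, and use \eqref{eq:cond} and $-\ln(1-s)\le s/(1-s)$. We obtain
\begin{equation}\label{eq:cross}
\frac1x\,\E\Tr[\omega_PXPX]=\frac1d\,\E\Tr[\zeta_PW]\le\frac1{d\lambda}\Big(\ln\frac{2^m}x+\frac{ky/\ell}{1-y/\ell}\Big)=\beta .
\end{equation}

Now work in the Hilbert space of matrix-valued functions of $P$, with inner product $\langle u,v\rangle=\E\Tr[u_P^\dagger v_P]$. Let $u_P=\omega_P^{1/2}$ and $v_P=X\omega_P^{1/2}$, and let $\Pi$ be left multiplication by $P\otimes I$. Then $\|u\|=1$, $\langle u,v\rangle=x$ and $\|\Pi u\|^2=1-\eps$. We have $\|v\|^2\le x$ because $X^2\preceq X$, and $\|\Pi v\|^2\le\beta x$ by \eqref{eq:cross}. Lemma~\ref{lem:angle} completes the proof.
\end{proof}

\subsection{The additive constant}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
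Put $g=\log d$. The hypotheses give $\alpha g\le\log r\le g$. Throughout, $d$ is large.

\emph{Lower bound.} Let $\gamma=g^{-3}$, $\ell=\gamma D$ and $y=r/g^4$. Then $\ell\ge1$, $y/\ell\le1/g$ and $\log(1+y)=(1-o(1))\log(1+r)$.

Consider an $\ell$-test with $x\ge\gamma$. Since $\log(1/x)\le3\log g=o(m)$, the first term of \eqref{eq:beta} is $(1+o(1))\gamma$. Since $ky/d\le g^{-4}$, the second is $o(\gamma)$. We also have $\eps_r=o(\gamma)$. By Theorem~\ref{thm:test} and \eqref{eq:Fbounds}, every $\ell$-test therefore has $x\le(1+o(1))\gamma$.

By \eqref{eq:dual}, it follows that $\omega\preceq I\otimes S+\Delta$ with
\[
\Tr S\le(1+o(1))/D,\qquad\Tr\Delta=O(g^{-3}).
\]
Let $\ket u$ be given by Lemma~\ref{lem:distill}(1), and let $\rho$ be the $B_2R$ marginal of $\ket u/\|u\|$. Then $\|u\|=1-o(1)$ and $\|\rho-\omega\|_\tr=O(g^{-3/2})$. Also,
\[
H(B_2|R)_\rho\ge H_{\min}(B_2|R)_\rho\ge\log D-o(1).
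\]
By Fact~\ref{fact:qi}(3), replacing $\rho$ by $\omega$ changes the conditional entropy by $O(g^{-1/2})$. Lemma~\ref{lem:reduce}(2) and Fact~\ref{fact:qi}(2) now give $E_D(\sigma)\ge H(B_2|R)_\omega\ge\log D-o(1)$.

\emph{Upper bound.} Take $n=\lfloor(1-g^{-1/2})\,m/\log r\rfloor$, which tends to infinity. If $k\ge m$ then $d/k=r$, and otherwise $d/n=O(r\log r)$. In both cases \eqref{eq:q} gives
\[
\log(1/q_n)\le n(\log r+O(\log g))\le m-\frac{m}{2\sqrt g}\le m-4\log g-1 .
\]
So Lemma~\ref{lem:protocol} applies with $\eps=g^{-4}$. By Lemma~\ref{lem:sep}, $E_D(\sigma_n)\le\log(1+d/n)=\log D+o(1)$.
\end{proof}

\subsection{Pure shared states}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Let $\ell=\lfloor\eta^2d/C_2\rfloor$. We may assume that $\ell\ge1$, since otherwise both claims are trivial. Note that $\delta<1$ implies $k/d+\eta<1$.

Let $\Pi_0$ project onto the eigenvectors of the $\ell$ largest eigenvalues of $\sigma^B$, or onto all of $B$ if $\dim B<\ell$. Put $w=\Tr[\Pi_0\sigma^B]>0$. Let $V_c$ be Bob's isometry on message $c$, and let $Q_c=V_c\Pi_0V_c^\dagger$, a projector of rank at most $\ell$ on $B_1B_2$. Write $\hat\chi_{P,c}$ for the final state of $B_1B_2$, with $B_2$ marginal $\chi_{P,c}$. Alice's measurement does not change Bob's average state, so
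\begin{equation}\label{eq:w}
\E_{P,c}\Tr[Q_c\hat\chi_{P,c}]=w .
\end{equation}

\emph{Step 1: good projectors.} Define the closed set
\[
\mathcal G_c=\{P'\in G(d,k):\ \|Q_c(I\otimes P')Q_c\|_\infty\le k/d+\eta/4\}.
\]
For a unit vector $v$, the function $P'\mapsto\bra vI\otimes P'\ket v$ is $1$-Lipschitz with mean $k/d$. As in \cite{KL26}, apply Fact~\ref{fact:conc} to a net in the range of $Q_c$. By Fact~\ref{fact:net}, the complement of $\mathcal G_c$ has measure at most $2\cdot9^{2\ell}\exp(-d\eta^2/(64C_0))$. This is at most $1/2$ if $C_2$ is large enough.

Let $\phi_c(P)$ be the Frobenius distance from $P$ to $\mathcal G_c$. It is $1$-Lipschitz and vanishes with probability at least $1/2$, so Fact~\ref{fact:conc} gives $\E\phi_c\le\sqrt{C_0\ln4/d}$. A union bound over the $2^m$ messages yields
\[
\Pr\big[\max_c\phi_c(P)\ge\sqrt{C_0\ln4/d}+s\big]\le2^{m+1}\exp(-ds^2/C_0).
\]
Integrating, we get for a universal constant $C_3$ that
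\begin{equation}\label{eq:dist}
\E_P\max_c\phi_c(P)^2\le C_3(m+1)/d .
\end{equation}

\emph{Step 2: removing a few directions.} For each $(P,c)$, choose measurably a nearest point $P'\in\mathcal G_c$ to $P$. Regard $P(I-P')P$ as an operator on the range of $P$. Let $N_{P,c}\preceq P$ be its spectral projector for the eigenvalues at most $(\eta/4)^2$. Since $\Tr[P(I-P')]=\frac12\phi_c(P)^2$,
\[
k-\Tr N_{P,c}\le8\phi_c(P)^2/\eta^2 .
\]
We also have $\Tr[N_{P,c}\chi_{P,c}]\ge\Tr N_{P,c}/k-\|\chi_{P,c}-P/k\|_\tr$. So \eqref{eq:dist} gives, for $C_2\ge8C_3$,
\begin{equation}\label{eq:accept}
\E_{P,c}\Tr[N_{P,c}\chi_{P,c}]\ge1-\eps_a-\frac{8C_3(m+1)}{\eta^2kd}\ge1-\eps_a-\eta .
\end{equation}
On the other hand, $\|N_{P,c}(I-P')\|_\infty\le\eta/4$ by construction. Therefore
\begin{equation}\label{eq:reject}
\|N_{P,c}Q_c\|_\infty^2\le\big(\|P'Q_c\|_\infty+\eta/4\big)^2\le\big(\sqrt{k/d+\eta/4}+\eta/4\big)^2\le k/d+\eta .
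\end{equation}

\emph{Step 3: conclusion.} Apply Lemma~\ref{lem:angle} to matrix-valued functions of $(P,c)$. Take $u=\hat\chi_{P,c}^{1/2}$ and $v=Q_cu$, and let $\Pi$ be left multiplication by $I\otimes N_{P,c}$. By \eqref{eq:w}, $\langle u,v\rangle=\|v\|^2=w$. Equations \eqref{eq:accept} and \eqref{eq:reject} supply the other hypotheses. Hence $w\le\delta$, which is the first claim.

Since $w<1$, the state $\sigma^A$ has more than $\ell$ nonzero eigenvalues. Only the first $\ell$ can exceed $1/\ell$, and their total excess is at most $w$. Moving this excess to the eigenvalues below $1/\ell$ gives a state within trace distance $\delta$ whose eigenvalues are all at most $1/\ell$. So $H^\delta_{\min}(A)_\sigma\ge\log\ell$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Incompressibility with a classical side channel}

Consider a visible compression scheme that maps $P$ measurably to a string $c(P)\in\{0,1\}^m$ and a state $\rho_P$ on $\C^{d'}$. The decoder applies a channel $\mathcal D_{c(P)}$, and the error is $\eps=\E_P\|\mathcal D_{c(P)}(\rho_P)-P/k\|_\tr$.

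\begin{theorem}
For every $\eta\in(0,1)$ there is $d_0$ such that the following holds for $d\ge d_0$. If $\eps\le1-k/d-3\eta$ and $m\le\eta^3kd/(2C_2)$, then $d'>\eta^2d/C_2$.
\end{theorem}
\begin{proof}
We may assume that $d'\le d$. Alice sends $c(P)$ and teleports $\rho_P$ through a maximally entangled state of rank $d'$. Bob's corrected state does not depend on the teleportation outcome. So this is a one-way RSP protocol with $\eps_a=\eps$ and at most $m+\lceil2\log d\rceil$ bits.

For large $d$, Theorem~\ref{thm:pure} applies, and $\delta<1$ because $k/d+\eta<1-\eps-\eta$. The $\lfloor\eta^2d/C_2\rfloor$ largest eigenvalues of Alice's marginal thus sum to less than $1$. Hence the integer $d'$ exceeds $\eta^2d/C_2$.
\end{proof}

So until the side channel is within a constant factor of the $O(kd)$ bits that describe $P$ outright, it saves only a constant number of qubits.

\end{document}
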